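# Random walk local time approximated by Brownian local time with a polylogarithmic error

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known couplings of random walk local time with Brownian local time have errors of order at least $n^{1/4}$. We construct a coupling in which the number of visits of a simple symmetric random walk to $k$ in $n$ steps equals the average of the Brownian local times at $k\pm\frac12$, up to a power of $\log n$, simultaneously for all $k$ and $n$. The Brownian motion is read on a single random clock, which differs from $n$ by at most $n^{1/2+o(1)}$. A logarithmic error is unavoidable. Without a change of clock we obtain the error $O(n^{1/4-\delta})$. We also show that no coupling improves the rate of Csörgő and Horváth when the two local times are compared at the same site. This answers a question of Csáki, Csörgő, Földes and Révész.

## 1. Introduction and main results

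Let $X_1,X_2,\dots$ be independent fair signs, $S_0=0$ and $S_n=X_1+\dots+X_n$. The local times of this walk at sites and on edges are
$$\xi(k,n)=\#\{1\le i\le n:S_i=k\},\qquad \zeta(k,n)=\#\{1\le i\le n:\{S_{i-1},S_i\}=\{k,k+1\}\}.$$
A site is entered and left through its two edges, so
$$\left|\xi(k,n)-\tfrac12\big(\zeta(k-1,n)+\zeta(k,n)\big)\right|\le1.\tag{1.1}$$
Let $W$ be a standard Brownian motion and $\eta(x,t)$ its jointly continuous occupation density.

Komlós, Major and Tusnády [11] coupled the two paths so that $S_n-W(n)=O(\log n)$. The results for local times are much weaker. The first, due to Révész [14], had error $O(n^{1/4+\varepsilon})$; see [1, 3] for extensions. The sharpest is the following.

**Theorem A** (Csörgő and Horváth [8]). *There is a coupling for which*
$$\sup_{k\in\mathbb Z}|\xi(k,n)-\eta(k,n)|=O\big(n^{1/4}(\log n)^{1/2}(\log\log n)^{1/4}\big)\quad a.s.$$

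To our knowledge the exponent $1/4$ has not been lowered in any version of this problem, including the version for edges (cf. [16]). Exact rates for several particular schemes were found by Khoshnevisan [10]. For arbitrary couplings, [8] gives the lower bound $n^{1/4}(\log\log n)^{3/4}$. Csáki, Csörgő, Földes and Révész [7, after Lemma 3.5] ask for a construction that attains it.

The exponent $1/4$ reflects a real difference between the two fields.

**Theorem B** (Dobrushin; Skorokhod and Slobodenyuk; see [7, Section 1]). *For each integer $k\ge1$, both*
$$\frac{\xi(k,n)-\xi(0,n)}{(4k-2)^{1/2}n^{1/4}}\quad\text{and}\quad\frac{\eta(k,n)-\eta(0,n)}{(4k)^{1/2}n^{1/4}}$$
*converge in law to $U|V|^{1/2}$, where $U,V$ are independent standard normal variables.*

The two centered fields have accordingly been approximated by different Gaussian processes. For Brownian motion a Wiener sheet is enough [6]. For the walk an extra term appears.

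**Theorem C** ([7]). *One can construct the walk together with a Wiener sheet $W(\cdot,\cdot)$ and a Brownian motion $W^*$ independent of the sheet so that, with $G(k,y)=W(k,y)+W(k-1,y)-W^*(y)$,*
$$\xi(k,n)-\xi(0,n)=G(k,\xi(0,n))+O(k^{5/4}n^{1/8+5\varepsilon/8})\quad a.s.,$$
*uniformly in $1\le k\le n^{1/6-\varepsilon}$.*

We show that the difference disappears, up to logarithms and over the whole range of the walk, when Brownian local time is read at the midpoints of edges. Put
$$\bar\eta(k,t)=\tfrac12\big(\eta(k-\tfrac12,t)+\eta(k+\tfrac12,t)\big).$$

**Theorem 1.1.** *There is an absolute constant $A$ with the following property. The walk, a Brownian motion and a nondecreasing sequence of random times $\theta_n$ can be constructed on one probability space so that, almost surely,*
$$\sup_{k\in\mathbb Z}|\zeta(k,n)-\eta(k+\tfrac12,\theta_n)|=O(\log^An),\tag{1.2}$$
$$\sup_{k\in\mathbb Z}|\xi(k,n)-\bar\eta(k,\theta_n)|=O(\log^An),\tag{1.3}$$
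$$\theta_n-n=O(n^{1/2}\log^{A+1}n).\tag{1.4}$$

One clock serves all sites. The gain does not come from the clock alone: in the Skorokhod embedding the error is of order $n^{1/4}$ even at the embedding times. We do not know whether (1.2) is possible with $\theta_n=n$, and we have not tried to optimize $A$. At equal times, Corollary 2.1 gives a polylogarithmic error outside a short window of sites, and a simpler construction lowers the exponent at all sites.

**Theorem 1.2.** *There are $\delta>0$ and a coupling for which*
$$\sup_{k\in\mathbb Z}\Big(|\zeta(k,n)-\eta(k+\tfrac12,n)|+|\xi(k,n)-\bar\eta(k,n)|\Big)=O(n^{1/4-\delta})\quad a.s.$$

The next theorem shows that the construction asked for in [7] does not exist, and that (1.2) is optimal up to the value of $A$.

**Theorem 1.3.** *For every coupling of the walk with a Brownian motion, and every nondecreasing sequence of random times $\theta_n$, almost surely*
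$$\limsup_{n\to\infty}\frac{\sup_k|\xi(k,n)-\eta(k,n)|}{n^{1/4}(\log n)^{1/2}(\log\log n)^{1/4}}\ge2^{1/4}-2^{-1/4},\tag{1.5}$$
$$\limsup_{n\to\infty}\frac{\sup_k|\zeta(k,n)-\eta(k+\frac12,\theta_n)|}{\log n}\ge\frac1{200}.\tag{1.6}$$

Theorem 1.1 rests on three propositions. Let $\chi_i=X_iX_{i+1}$, and let $Z_i$ be independent standard normal variables, independent of the walk. For $0\le s\le1/4$ define
$$L_s(x,n)=\sum_{i=1}^n\big(1+s\chi_i+\sqrt{1-s^2}\,Z_i\big)1\{S_i=x\},\qquad x\in\mathbb Z.$$

**Proposition 1.1.** *There is a coupling of $L_{1/4}$ and $L_0$, built on two different walks, and a nondecreasing random map $\tau$ with $\log(1+\tau(n))=O(\log n)$, such that*
$$\sup_x|L_{1/4}(x,n)-L_0(x,\tau(n))|=O(\log^An)\quad a.s.$$

**Proposition 1.2.** *There is a coupling of $L_0$ with a Brownian motion and increasing random times $\sigma_n$ such that*
$$\sup_x|\eta(x,\sigma_{n+1})-L_0(x,n)|=O(\log n)\quad a.s.$$

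**Proposition 1.3.** *There is a coupling of $L_{1/4}$ with a simple symmetric random walk on $\mathbb Z+\frac12$ and nondecreasing random integers $l_n$ such that, almost surely, $l_n\sim n$, $l_{n+1}-l_n=O(\log n)$ and*
$$\sup_x|\hat\zeta(x,l_n)-L_{1/4}(x,n)|=O(\log^3n).$$
*Here $\hat\zeta(x,l)$ counts the crossings of the edge with midpoint $x$ in $l$ steps.*

The main work is Proposition 1.1. We differentiate in $s$ and integrate by parts on the space of paths, using moves that insert or delete one peak or valley. This produces a second-order term whose mean cancels exactly against the change of the Gaussian variance. Its fluctuations are absorbed into the Gaussian noise by a dyadic decomposition.

The dyadic idea goes back to [11], and Stein identities were used for strong embeddings by Chatterjee [5]. Our moves were suggested by the leaf-by-leaf growth of random trees in Luczak and Winkler [13] and in Caraceni, Curien and Stephenson [4]. There the parameter is the size of the tree; here it is the height.

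Section 2 gives consequences and Section 3 the preliminaries. Proposition 1.1 is proved in Section 4, the other propositions and Theorem 1.1 in Section 5, and Theorems 1.2 and 1.3 in Section 6.

## 2. Consequences

We use the coupling of Theorem 1.1.

### 2.1 Deterministic times

**Corollary 2.1.** *Almost surely,*
$$\sum_k|\xi(k,n)-\bar\eta(k,n)|=O(n^{1/2}\log^{A+1}n),$$
*and $\xi(k,n)-\bar\eta(k,n)=O(\log^An)$ uniformly over $|k-W(n)|\ge n^{1/4}\log^{A+1}n$.*

**Proof.** Only $O(n^{1/2}\log n)$ sites contribute to (1.3). By monotonicity in time,
$$\sum_k|\bar\eta(k,\theta_n)-\bar\eta(k,n)|=\Big|\sum_k\bar\eta(k,\theta_n)-\sum_k\bar\eta(k,n)\Big|,$$
which is controlled by (1.4) and (5.1) below. For the second statement, $W$ moves by $O(n^{1/4}\log^{A/2+1}n)$ between the times $n$ and $\theta_n$. Its local time at more distant sites is unchanged. $\Box$

### 2.2 Return times and additive functionals

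Let $\rho_N$ be the $N$-th return of the walk to zero, and let $\bar\alpha(u)=\inf\{t:\bar\eta(0,t)\ge u\}$.

**Corollary 2.2.** *Put $d_N=\log^{A+1}N$. Almost surely, for all large $N$ and all $k$,*
$$\bar\eta(k,\bar\alpha(N-d_N))-d_N\le\xi(k,\rho_N)\le\bar\eta(k,\bar\alpha(N+d_N))+d_N.$$
*Moreover, simultaneously for all summable $f:\mathbb Z\to\mathbb R$,*
$$\sum_{i=1}^nf(S_i)=\sum_kf(k)\bar\eta(k,\theta_n)+O(\|f\|_1\log^An).$$

**Proof.** Since $\log\rho_N=O(\log N)$, the case $k=0$ of (1.3) places $\theta_{\rho_N}$ between the times $\bar\alpha(N\pm d_N)$. Both claims now follow from (1.3). $\Box$

The averaging in $\bar\eta$ also accounts for the form of Theorem C. Replace $\eta(x,\cdot)-\eta(0,\cdot)$ by $2\mathcal W(x,\cdot)$, where $\mathcal W$ is a Wiener sheet, two-sided in $x$. Then $\bar\eta(k,\cdot)-\bar\eta(0,\cdot)$ becomes exactly $G(k,\cdot)$, with
$$W(x,\cdot)=\mathcal W(x+\tfrac12,\cdot)-\mathcal W(\tfrac12,\cdot),\qquad W^*=\mathcal W(-\tfrac12,\cdot)-\mathcal W(\tfrac12,\cdot).$$

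## 3. Preliminaries

The letters $c,C$ denote positive absolute constants. For a large integer $N$ we put $\Lambda=\lceil\log N\rceil$, and write $U\preceq V$ for $|U|\le\Lambda^CV$. A quantity is *negligible* if it is $O(N^{-j})$ for every $j$. Couplings with a common marginal are combined by the gluing lemma [2].

### 3.1 Quoted results

**Lemma 3.1** ([11], applied to each row; cf. [7, Lemma 4.1]). *Let $Y_{x,r}$, $x\in\mathbb Z$, $r\ge1$, be i.i.d. and centered, with variance $v$ and a moment generating function finite near zero. They can be coupled with i.i.d. $N(0,v)$ variables $G_{x,r}$ so that*
$$\max_{|x|,r\le n}\Big|\sum_{j\le r}(Y_{x,j}-G_{x,j})\Big|=O(\log n)\quad a.s.$$

**Lemma 3.2** (a weak form of Zaitsev's theorem [17]). *Let $Y$ be a centered vector in $\mathbb R^d$ with identity covariance and $Ee^{|Y|/b}\le2$, where $b\ge1$. For $n\ge2$, one can couple $n$ independent copies of $Y$ with independent standard Gaussian vectors so that the maximal distance $\Delta$ between their partial sums satisfies $E\exp(\Delta/(2bd)^C)\le n$.*

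**Lemma 3.3** (Strassen [15]). *Let $P,P'$ be laws on a Polish space and $\mathcal R$ a closed relation. Suppose $P(\mathcal K)\le P'(\mathcal R(\mathcal K))+\varepsilon$ for all compact $\mathcal K$, where $\mathcal R(\mathcal K)$ is the set of points related to some point of $\mathcal K$. Then some coupling gives $\mathcal R$ probability at least $1-\varepsilon$.*

### 3.2 Raising a Dyck path

A Dyck path $F$ is a nonnegative nearest-neighbour path from $0$ to $0$, possibly with no steps. Let $|F|$ be its number of steps, $H(F)$ its maximum, and $\mu(F)=2^{-|F|-1}$. Thus $\mu$ is the law of an upward excursion with its first and last steps removed. By gambler's ruin,
$$q_k:=\mu(H\le k)=\frac{k+1}{k+2},\qquad\mu(H=k)=\frac1{(k+1)(k+2)}.$$
Write $\mu_{\le k}$ and $\mu_k$ for the corresponding conditional laws.

A path of height $k\ge1$ decomposes as $F=F^-\uparrow F^\circ\downarrow F^+$, where $\uparrow F^\circ\downarrow$ is its first excursion of height $k$. Let $[\cdot,\cdot,\cdot]$ denote the image of a product measure under this concatenation. Since $\mu(F)=\mu(F^-)\mu(F^\circ)\mu(F^+)$,
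$$\mu_k=[\mu_{\le k-1},\mu_{k-1},\mu_{\le k}].\tag{3.1}$$

A *peak* $p$ is an up step followed by a down step. Its *level* is the position between them, and $F-p$ is the path with both steps deleted. We define weights $\omega(F,p)\in[0,1]$ recursively. If $H(F)=1$, the last peak has weight $1$ and the others have weight $0$. If $H(F)=k\ge2$ and $H^\pm=H(F^\pm)$, put
$$\omega(F,p)=\begin{cases}\omega(F^\circ,p)\,1\{H^-\le k-2,\ H^+\le k-1\},&p\in F^\circ,\\[1mm] \omega(F^-,p)\,\dfrac{(k+1)(H^-)^2}{(k-1)k^2}\,1\{H^+\le k-1\},&p\in F^-,\\[3mm] \omega(F^+,p)\,(H^+/k)^2,&p\in F^+.\end{cases}\tag{3.2}$$
A *flow* is a function $J(F,p)$. Its divergence is
$$\partial J(F)=\sum_pJ(F,p)-\sum_{(F',p):\,F'-p=F}J(F',p).$$

**Lemma 3.4.** *For $k\ge1$, the flow $J_k(F,p)=4k(k+1)\mu(F)\omega(F,p)1\{H(F)=k\}$ satisfies $\partial J_k=\mu_k-\mu_{k-1}$.*

**Proof.** For $k=1$ the divergence is $-1$ at the empty path and $8\mu(F)-2\mu(F)$ at a path of height one, as required. Put
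$$\bar J_k=\frac1{k(k+1)}\sum_{j=1}^kq_{j-1}J_j.$$
At any path where the lemma holds for all indices, summation by parts gives
$$\partial\bar J_k=\frac{\mu_k-\mu_{\le k-1}}{(k+1)^2}=\mu_{\le k}-\mu_{\le k-1}.$$
For $k\ge2$, definition (3.2) says exactly that
$$J_k=[\mu_{\le k-2},J_{k-1},\mu_{\le k-1}]+[\bar J_{k-1},\mu_{k-1},\mu_{\le k-1}]+[\mu_{\le k-1},\mu_{k-1},\bar J_k].$$
In each bracket the peak belongs to the piece carrying the flow, and the divergence is obtained by applying $\partial$ to that entry. The three pieces are shorter than $F$. By induction on $|F|$, the three divergences telescope to
$$[\mu_{\le k-1},\mu_{k-1},\mu_{\le k}]-[\mu_{\le k-2},\mu_{k-2},\mu_{\le k-1}].$$
Now use (3.1). $\Box$

Let $R_d(F)$ be the total weight of the peaks of $F$ at level $d$. The next lemma shows that it is small however high the path is.

**Lemma 3.5.** *For $1\le d\le k\le N^2$ we have $\int\exp(cR_d/\Lambda)\,d\mu_k\le e$.*

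**Proof.** For a path of height $k\ge2$, with $R_0=0$,
$$R_d(F)\le R_{d-1}(F^\circ)+\Big(\frac{H^-}{k-1}\Big)^2R_d(F^-)+\Big(\frac{H^+}k\Big)^2R_d(F^+).\tag{3.3}$$

First let $d=1$, and let $\nu$ be the number of excursions of $F$ from zero. Then $R_1\le\nu$. For a peak at level one, the factors in (3.3) telescope to $k^{-2}$, apart from a factor $(j/(j-1))^2$ for each passage to the left piece of a path of height $j$. These heights are distinct and there are at most $\nu$ of them. Hence $R_1\le\nu(\nu+1)^2/k^2$. Under $\mu_k$, the variable $\nu-1$ is a sum of two independent geometric variables with ratios at most $1/2$. Using $e^x\le1+xe^x$, we get
$$\int e^{tR_1}d\mu_k\le e^{C_1t/k^2},\qquad0\le t\le\tfrac12.$$

Put $A_1=C_1t$ and, for $d\ge2$,
$$\varrho_d=\frac{(d-1)^2(d+2)}{d(d+1)^2}\ge\frac29,\qquad A_d=\frac{A_{d-1}}{\varrho_d\,(1-1/(d\Lambda))}.$$
Since $\prod_{j=2}^d\varrho_j\ge2/(3d^2)$, we have $A_d\le C_2td^2$ for $d\le N^2$. Choose $t$ so that $a:=C_2t=1/(9\Lambda)$. It suffices to prove
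$$\int e^{tR_d}d\mu_k\le e^{A_d/k^2}\qquad(k\ge d).\tag{3.4}$$

Assume (3.4) for the three pieces in (3.3). They are independent, and the probabilities of $H^\pm\ge d$ are
$$p^+=\frac{k+1-d}{(d+1)(k+1)},\qquad p^-=\frac{k-d}{(d+1)k}.$$
Condition on $H^\pm$ and apply Jensen's inequality, using that the coefficients in (3.3) are at most one. The logarithm of the left side of (3.4) is then at most
$$\frac{A_{d-1}}{(k-1)^2}+(1+a)A_d\Big(\frac{p^-}{(k-1)^2}+\frac{p^+}{k^2}\Big).$$
This is at most $A_d/k^2$, because $a(p^++p^-)\le\varrho_d/(d\Lambda)$ and
$$\frac{(k-1)^2}{k^2}(1-p^+)-p^-=\frac{d-1}{d+1}-\frac{2d(k-1)}{(d+1)k^2(k+1)}\ge\varrho_d.$$
The piece $F^+$ may again have height $k$. We therefore apply this argument, by induction on $j$, to the total weight of the peaks reached within $j$ steps of the recursion (3.2). Monotone convergence then gives (3.4). $\Box$

### 3.3 A summation identity

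For $k\ge1$ put
$$\gamma_k(0)=-\frac2{k+1},\qquad\gamma_k(i)=\frac{4(k-i)}{(k-1)k(k+1)}\quad(0<i<k),$$
and $\gamma_k(i)=0$ otherwise. For an array $Q(u,z)$ indexed by integers $u\le z$, let $\Delta_1Q$ and $\Delta_2Q$ be its centered second differences in $u$ and in $z$. Let
$$DQ(u,z)=Q(u,z)-Q(u+1,z)-Q(u,z-1)+Q(u+1,z-1).$$

**Lemma 3.6.** *If these three differences tend to zero uniformly as $z-u\to\infty$, then*
$$2DQ(x-1,x+1)=-\sum_{k\ge1}\sum_{i=0}^{k-1}\gamma_k(i)\big[\Delta_2Q(x-i,x-i+k)+\Delta_1Q(x+i-k,x+i)\big].$$

**Proof.** We telescope $DQ(x-i,x+j)$ along a Pólya urn, which defines a unit flow to infinity as in [12]. The urn starts at $(1,1)$. From $(i,j)$, with $k=i+j$, it moves to $(i,j+1)$ with probability $j/k$ and to $(i+1,j)$ otherwise. Its position on each line $i+j=k$ is uniform. So the step $(i,j)\to(i,j+1)$ is used with probability $j/(k(k-1))$, and it changes $DQ$ by
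$$\Delta_2Q(x-i,x+j)-\Delta_2Q(x-i+1,x+j).$$
Take expectations up to the line $i+j=h$ and collect terms. The terms on the last two lines tend to zero as $h\to\infty$. In the resulting expression for $DQ(x-1,x+1)$, the coefficient of $\Delta_2Q(x-i,x+j)$ is
$$\frac j{k(k+1)}-\frac j{k(k-1)}1\{i\ge1\}=-\frac{\gamma_k(i)}2.$$
The terms with $\Delta_1$ are symmetric. $\Box$

## 4. Proof of Proposition 1.1

### 4.1 Reduction to a differential inequality

Let $m$ be independent of the walk, with $P(m=j)=N^{-1}(1-1/N)^j$ for $j\ge0$. Put $T=(S_0,\dots,S_m)$, and write $P(T)$ for the probability of a given path. In this section $\xi(x,t)$ also counts time zero, and $\chi_0=\chi_m=0$ on $T$.

A *configuration* $\mathcal X=(T,M)$ is a finite path with a real mass $M_i$ at each time. Its field is
$$L^{\mathcal X}(x,t)=\sum_{i=0}^tM_i1\{S_i=x\}.$$
Under $P_s$, the masses given $T$ are independent and normal, with means $a_i=1+s\chi_i$ and variance $1-s^2$. A *matching* of $\mathcal Y$ to $\mathcal X$ is a nondecreasing map from the times of $\mathcal Y$ to those of $\mathcal X$ that sends the last time to the last time.

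**Lemma 4.1.** *There is a coupling of $\mathcal Y\sim P_{1/4}$ and $\mathcal X\sim P_0$ in which the paths end at the same site and, with probability at least $1-1/N$, some matching $\tau$ satisfies*
$$\sup_{x,t}|L^{\mathcal Y}(x,t)-L^{\mathcal X}(x,\tau(t))|\le\Lambda^C.\tag{4.1}$$

This lemma implies Proposition 1.1. Take independent couplings with $N=2^j$, $j\ge j_0$, and concatenate the paths on each side. Both concatenations are simple random walks, since the block lengths are independent of the steps. Corresponding blocks start at the same site. Almost surely, for all large $j$, (4.1) holds, both lengths lie in $[2^j/j^2,j2^j]$, and all masses are $O(j)$. Dropping the last mass of each block and restoring $\chi$ at the junctions costs $O(j)$ per block. The concatenated matchings therefore have error $O(j^{C+1})$ in block $j$, and time $n$ lies in a block with $j=O(\log n)$.

To prove Lemma 4.1, fix a compact set $\mathcal K$ of configurations of length at most $N^2$. Define
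$$\Psi(\mathcal X)=\min_{\mathcal Y,\tau}\sum_{|x|\le N^2}\sum_t\exp\big(\Lambda^{-2}|L^{\mathcal Y}(x,t)-L^{\mathcal X}(x,\tau(t))|\big).$$
The minimum is over all $\mathcal Y\in\mathcal K$ ending at the same site as $\mathcal X$, and all matchings. For $\lambda>0$ let $\Phi=\lambda\Psi/(1+\lambda\Psi)$, with $\Phi=1$ if there is no such $\mathcal Y$.

**Lemma 4.2.** *With $K=\Lambda^C$, uniformly in $\mathcal K$, $\lambda$ and $0\le s\le1/4$,*
$$\Big|\frac d{ds}E_s\Phi\Big|\le KE_s[\Phi(1-\Phi)]+N^{-2}.$$

**Proof of Lemma 4.1.** Let $\Phi_s$ correspond to $\lambda=N^{-6}e^{-K(1/4-s)}$. Then $\partial_s\Phi_s=K\Phi_s(1-\Phi_s)$, so Lemma 4.2 gives $\frac d{ds}E_s\Phi_s\ge-N^{-2}$. Since $\Psi\le3N^4$ on $\mathcal K$,
$$E_0\Phi_0\le1-P_{1/4}(\mathcal K)+4N^{-2}.$$
Let $\mathcal R$ be the closed relation that requires equal endpoints and (4.1) with the bound $\Lambda^2(K+8\Lambda)$. A configuration of length at most $N^2$ outside $\mathcal R(\mathcal K)$ has $\Phi_0\ge1-N^{-2}$. Longer paths have negligible probability. Hence $P_{1/4}(\mathcal K)\le P_0(\mathcal R(\mathcal K))+1/N$ for every compact $\mathcal K$, and Lemma 3.3 applies.

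On the exceptional event the two endpoints still have the same distribution. We recouple there so that they agree. $\Box$

The rest of the section proves Lemma 4.2.

We index the $r$-th visit to $x$ by the *slot* $(x,r)$. Slots with $1\le r\le\xi(x,m)$ are *real*. The other slots in $\mathbb Z^2$ receive independent $N(1,1-s^2)$ masses, on which $\Phi$ does not depend. Let $\nu_T$ be the law of all the masses given $T$. For a vector $\mathbf v$ indexed by slots, let $\|\mathbf v\|$ be its Euclidean norm and
$$\|\mathbf v\|_*=\max_{(x,r)\text{ real}}\Big|\sum_{j=1}^r\mathbf v(x,j)\Big|.$$
Shifting the masses by $\mathbf v$ changes $\log\Psi$ by at most $\|\mathbf v\|_*$. Thus $\Phi$ is Lipschitz in the masses, and
$$|\partial_{\mathbf v}\Phi|\le\Phi(1-\Phi)\|\mathbf v\|_*.\tag{4.2}$$
Differentiating the Gaussian density gives
$$\frac d{ds}E_s\Phi=E_s\big[\partial_\chi\Phi-s\operatorname{tr}\nabla^2\Phi\big].\tag{4.3}$$

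Second derivatives are justified by mollifying $\Phi$ in the masses. The final identity, (4.9) combined with (4.12), contains only first derivatives and passes to the limit. All vectors and matrices below have norms whose second moments are polynomial in $N$. By (4.2) and Cauchy–Schwarz, events of negligible probability therefore make negligible contributions.

### 4.2 Counting excursions

We consider excursions $e$ from all sites, upward and downward. Write $u(e)$ for the base, $t(e)$ for the starting time and $H(e)\ge1$ for the height. For $w$ a power of two, $\mathcal E_w$ is the set of excursions with $w\le H(e)<2w$.

An upward excursion of height one gives its peak the weight $\omega(e,p)=1$. A higher one, $e=\uparrow F\downarrow$, has $\omega(e,p)=\omega(F,p)$. Downward excursions give weights to their valleys by reflection. All other weights are zero. Peaks and valleys together are called *turns*.

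Let $\mathcal G$ be the event that $m\le N\Lambda^2$ and that, for all $|x|\le N^2$ and all integers $1\le w\le N^2$, the first $N^2$ excursions of the infinite walk from $x$ satisfy the following.

* **(G1)** Any $w$ consecutive ones include at most $\Lambda^2$ of height at least $w$.
* **(G2)** Any $w\Lambda^2$ consecutive ones include an upward and a downward one of height at least $w$.
* **(G3)** In each one of height at most $N^2$, the turns at any given level have total weight at most $\Lambda^3$.

Since $P(H\ge w)=1/w$, binomial estimates and Lemma 3.5 show that $P(\mathcal G^c)$ is negligible. All sites, heights and visit indices used on $\mathcal G$ below are at most $N^{3/2}$ in absolute value.

If $e$ visits $x$, put
$$\alpha_x(e)=1\{x=u(e)\}+1/H(e),$$
and let the *shadow* $I_x(e)$ be the set of integers within distance $H(e)+1$ of the index of a visit of $e$ to $x$. Otherwise put $\alpha_x(e)=0$ and $I_x(e)=\emptyset$. Excursions in one direction that contain a given step have distinct bases. So, for every path and every turn $p$,
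$$\sum_{e\in\mathcal E_w}\omega(e,p)\alpha_x(e)\le C.\tag{4.4}$$

**Lemma 4.3.** *On $\mathcal G$ the following hold.*

(a) *For all $x,y,r,w$,*
$$\sum_{e\in\mathcal E_w:\ r\in I_x(e)}\alpha_y(e)\preceq1.$$

(b) *An excursion of height at most $\ell$ visits each site $\preceq\ell$ times. If $|x-y|\le\ell$, a time interval with at most $\ell$ visits to $x$ contains $\preceq\ell$ visits to $y$.*

**Proof.** (a) Fix a base and a direction. The excursions being counted have no steps in common, and each makes a visit to $x$ with index in $[r-2w,r+2w]$. All but two of them lie between the first and the last of these visits. Each of those meets an excursion from $x$ of height at least $w/2$, and by (G1) there are at most $8\Lambda^2$ of the latter. An excursion from $x$ shares steps with at most two of the counted ones, since each of them visits $x$. So there are $\preceq1$ counted excursions per base. Summing $\alpha_y$ over at most $4w$ bases proves (a).

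(b) The first claim follows from (G2). By (G2), any $2\ell\Lambda^2$ consecutive excursions from $y$ include one towards $x$ of height at least $2\ell$. That excursion contains one from $x$ of height at least $\ell$. By (G1) this happens at most $\Lambda^2$ times in the interval. $\Box$

### 4.3 The vector $\chi$ is almost a divergence

For a time $t$, an integer $k\ge1$ and a sign, define a vector $\mathbf h^\pm_{t,k}$ as follows. At each site $x=S_t\pm i$ with $0\le i<k$, it has the value $\gamma_k(i)/k$ in the $k$ slots
$$(x,\xi(x,t-1)-j),\qquad0\le j<k.$$
It vanishes elsewhere. This vector depends only on the path up to time $t$.

For an excursion $e$, write $\mathbf h_{e,k}=\mathbf h^\pm_{t(e),k}$, with the sign of $e$. Put $\beta_1=2$, $\beta_k=4(k-1)$ for $k\ge2$, and
$$\mathbf g_e=\beta_{H(e)}\mathbf h_{e,H(e)}.$$
The formula for $\gamma_k$ gives the following, for each of the vectors $\mathbf g_e$ and $k\mathbf h_{e,k}$ with $k\in\{H(e),H(e)+1\}$:
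$$\text{at site }x\text{: support in }I_x(e),\quad\ell^1\text{-norm}\le C\alpha_x(e),\quad|\text{entries}|\le C\alpha_x(e)/H(e).\tag{4.5}$$

For a turn $p$ of $T$, sum over the completed excursions of $T$ to define
$$\mathbf j(T,p)=\sum_e\omega(e,p)\mathbf g_e.$$
By (4.4) and (4.5), the contribution of $\mathcal E_w$ occupies at most $4w$ sites. It has $\ell^1$-norm at most $C$ at each of them, and entries at most $C/w$. Hence, for every path,
$$\|\mathbf j(T,p)\|+\max_x\sum_r|\mathbf j(T,p)(x,r)|\le C\log(m+2).\tag{4.6}$$
Define $\mathbf v(T)$ by
$$P(T)\mathbf v(T)=\sum_pP(T)\mathbf j(T,p)-\sum_{(T',p):\,T'-p=T}P(T')\mathbf j(T',p).\tag{4.7}$$

**Lemma 4.4.** *On $\mathcal G$ we have $\|\chi-\mathbf v\|_*\preceq1$.*

**Proof.** In (4.7), $P(T')/P(T)=(1-1/N)^2/4$. There are $2(m+1)$ insertions, so by (4.6) replacing this ratio by $1/4$ changes $\mathbf v$ by $\preceq1$ in the norm $\|\cdot\|_*$. Put
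$$d_k(e)=(k+1)1\{H(e)=k\}-(k-1)1\{H(e)=k-1\}.$$
A move inside $e$ does not change $\mathbf h_{e,k}$. Apply Lemma 3.4, with index $k-1$, for each starting time, sign and $k\ge2$, and compute the case $k=1$ directly. The modified vector is
$$\sum_e\sum_kd_k(e)\mathbf h_{e,k}-\frac12\sum_{t=0}^m(\mathbf h^+_{t,1}+\mathbf h^-_{t,1}).$$

Sum it over the slots $(x,1),\dots,(x,r)$, and let $t$ be the time of the $r$-th visit to $x$. An excursion whose shadow contains neither $1$ nor $r$ contributes its full total at $x$ if it is completed by time $t$, and nothing otherwise. By (4.5) and Lemma 4.3(a), the sum therefore differs by $\preceq1$ from
$$\sum_{e\subset[0,t]}\sum_kd_k(e)\gamma_k\big(\pm(x-u(e))\big)+\xi(x,t).\tag{4.8}$$

For $u<z$, let $Q(u,z)$ be $z-u$ times the number of upcrossings of $[u,z]$ by time $t$. Put $Q(u,u)=\xi(u,t)/2$. Upcrossings correspond to upward excursions from $u$ that reach $z$. Thus
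$$-\Delta_2Q(u,u+k)=\sum_ed_k(e)-\tfrac12\xi(u,t)1\{k=1\},$$
where the sum is over upward excursions from $u$, including at most one incomplete one. The same formula holds for $-\Delta_1Q(z-k,z)$ with downward excursions from $z$. There the incomplete one is the initial piece of the path.

An incomplete excursion based at distance $i$ from $x$ would contribute $O(1/(1+i))$ to (4.8), and only if $i\le t$. Since $\gamma_1(0)=-1$, Lemma 3.6 shows that (4.8) equals $2DQ(x-1,x+1)+O(\log(t+2))$. Finally, upcrossings and downcrossings of an interval alternate, so
$$2DQ(x-1,x+1)=2\,\#\{i\le t:S_i=x,\ \chi_i=1\}-\xi(x,t)+O(1)=\sum_{i\le t,\ S_i=x}\chi_i+O(1).\qquad\Box$$

### 4.4 Integration by parts

Represent the masses as
$$M=a+\tfrac12B+\sigma B',\qquad\sigma^2=\tfrac34-s^2,$$
where $B,B'$ are independent arrays of standard normal variables on the slots.

Let $p$ be a turn of $T'$ occupying the times $i,i+1,i+2$, and let $T=T'-p$. We associate two pairs of slots with $p$. The first consists of the visits at times $i$ and $i+2$. The second consists of the visit at time $i+1$ and the next slot at that site. *Merging* replaces each pair by one slot carrying the sum of its masses, and renumbers the later slots. This gives masses for $T$.

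Let $\delta_y(p)$ be the sum of the means of the real slots at $y$ in $T'$, minus the same sum in $T$. It is bounded, and it vanishes except at the two sites of $p$.

**Lemma 4.5.** *There is a law $\tilde\nu\le C\nu_{T'}$, obtained by changing only the joint law of the four slots, which merging maps to $\nu_T$. There is also a vector $\mathbf b_p$, supported on these slots and depending only on their $B'$-variables, such that*
$$\|\mathbf b_p\|\le C,\qquad E\sum_r\mathbf b_p(y,r)=\delta_y(p),\qquad\int f\,d\nu_{T'}-\int f\,d\tilde\nu=E\langle\nabla f(M),\mathbf b_p\rangle$$
*for smooth Lipschitz $f$.*

**Proof.** Let $U\in\mathbb R^2$ consist of the sums of $B'$ over the two pairs, divided by $\sqrt2$. Let $\delta\in\mathbb R^2$ consist of the two corresponding values $\delta_y(p)$. Put
$$r_0^2=\frac{1/2-s^2}{2\sigma^2}\in\Big[\frac7{22},\frac13\Big],\qquad z_0=-\frac{\delta}{\sqrt2\,\sigma(1-r_0)},\qquad U_r=z_0+r(U-z_0).$$
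Let $\tilde\nu$ be the law of the masses when $U$ is replaced by $U_{r_0}$. The mean of each pair sum decreases by $\delta_y(p)$, and its variance becomes $1-s^2$. So merging gives $\nu_T$.

For $r_0\le r\le1$, the density $\varphi_r$ of the law of $U_r$ relative to that of $U$ satisfies
$$\varphi_r(z)\le r^{-2}\exp\big(-(r^{-1}-1)(|z-z_0|^2-|z_0||z-z_0|)\big).$$
In particular $\tilde\nu\le C\nu_{T'}$. Differentiating in $r$ gives
$$Ef(U)-Ef(U_{r_0})=E\langle\nabla f(U),V(U)\rangle,\qquad V(z)=(z-z_0)\int_{r_0}^1\varphi_r(z)\frac{dr}r.$$
The bound on $\varphi_r$ shows that $V$ is bounded. Let $\mathbf b_p$ equal $\sigma/\sqrt2$ times the appropriate component of $V(U)$ on each of the four slots. The formula for its mean follows by taking $f$ linear. $\Box$

By (4.7),
$$E_s\partial_{\mathbf v}\Phi=\sum_{T',p}P(T')\Big(\int\partial_{\mathbf j}\Phi\,d\nu_{T'}-\int\partial_{\mathbf j}\Phi\,d\nu_T\Big),\qquad\mathbf j=\mathbf j(T',p).$$
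We insert $\tilde\nu$ between these two integrals. Let $\mathcal X'$ have path $T'$ and masses with law $\tilde\nu$, and let $\mathcal X$ be obtained from it by merging. The slots supporting $\mathbf j$ precede the move. They keep their masses under merging, and these masses are independent of all the others. Gaussian integration by parts therefore gives
$$E[\partial_{\mathbf j}\Phi(\mathcal X')-\partial_{\mathbf j}\Phi(\mathcal X)]=E[Y_p(\Phi(\mathcal X')-\Phi(\mathcal X))],\qquad Y_p=\frac{\langle\mathbf j,M-a\rangle}{1-s^2}.$$
Let $\Theta$ be the sum of these expectations with the weights $P(T')$. Put
$$\mathbf b_e=\sum_p\omega(e,p)\mathbf b_p,\qquad\mathcal A=\sum_{e\subset[0,m]}\mathbf g_e\otimes\mathbf b_e,\qquad\mathcal S=\Pi\Big(\frac{\mathcal A+\mathcal A^*}2-s\,\mathrm{Id}\Big)\Pi,$$
where $\Pi$ is the projection onto the real slots. By Lemma 4.5, (4.3) becomes
$$\frac d{ds}E_s\Phi=E_s\partial_{\chi-\mathbf v}\Phi+\Theta+E_s\langle\nabla^2\Phi,\mathcal S\rangle.\tag{4.9}$$
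The first term is controlled by (4.2) and Lemma 4.4.

**Lemma 4.6.** *Up to a negligible term, $\Theta\preceq E_s[\Phi(1-\Phi)]$.*

**Proof.** Call $(\mathcal X,\mathcal X')$ typical if all of the following hold:

* both paths have length at most $N\Lambda^2$;
* neither path leaves a site $\Lambda^2$ times in succession in the same direction;
* $|Y_p|\le\Lambda^3$, and the four masses are at most $\Lambda^2$ in absolute value.

Each path admits $O(m+1)$ insertions and deletions, and $P(T')\le P(T)$. By (4.6), the atypical pairs make a negligible contribution.

We transport times through the move. For the insertion, fix the times $t<i$ and send $t\ge i$ to $t+2$. For the deletion, fix $t\le i$, send $i+1$ to $i$, and send $t\ge i+2$ to $t-2$. Both maps are matchings. Let $y$ be the level of the turn. Merging preserves the pair sums, so the field at $(x,t)$ changes only in two cases:

* $t\in\{i,i+1\}$;
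* $x=y$, $i\le t$, and the path does not visit $y$ during $(i+1,t]$.

For a typical pair the change is at most $\Lambda^2$. Moreover, for a given path, a given $(x,t)$ is affected by $O(\Lambda^2)$ typical moves. Indeed, in the second case $i$ is a visit to $x\pm1$ occurring at most one step before the last visit to $x$, or later.

Fix $\mathcal X$ and a minimizer in $\Psi(\mathcal X)$. Composing its matching with the map above gives a competitor for $\Psi(\mathcal X')$. In it, each affected summand is multiplied by at most $3$, and the others are unchanged. Hence
$$\sum_{\text{insertions}}\ \sup_{\mathcal X'\text{ typical}}\big(\Psi(\mathcal X')/\Psi(\mathcal X)-1\big)_+\le C\Lambda^2.$$
By concavity,
$$\big(\Phi(\mathcal X')-\Phi(\mathcal X)\big)_+\le\Phi(\mathcal X)(1-\Phi(\mathcal X))\big(\Psi(\mathcal X')/\Psi(\mathcal X)-1\big)_+.$$
Together with $P(T')\le P(T)$, this bounds the contribution of the positive parts. For the negative parts, fix $\mathcal X'$, sum over deletions, and use $\tilde\nu\le C\nu_{T'}$. $\Box$

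### 4.5 Cancellation of the mean

Let $g_x(e)$ and $b_y(e)$ be the sums of the entries of $\mathbf g_e$ at $x$ and of $\mathbf b_e$ at $y$. Given the path, $b_y(e)$ has mean $\delta_y(e)=\sum_p\omega(e,p)\delta_y(p)$. By (G3), on $\mathcal G$,
$$\text{at site }y,\ \mathbf b_e\text{ is supported in }I_y(e)\text{ and has }\ell^1\text{-norm}\preceq1.\tag{4.10}$$

Let $e$ be a random upward excursion from zero, preceded and followed by independent steps. Define
$$\psi_k(y)=\beta_kE[\delta_y(e);H(e)=k],\qquad\kappa_k(d)=\frac12\sum_i\gamma_k(i)\big(\psi_k(i+d)+\psi_k(i-d)\big).$$
The function $\kappa_k$ is even and vanishes for $|d|>k$.

**Lemma 4.7.** *We have $|\kappa_k(d)|\le C/k^2$ and $\sum_{k\ge1}\kappa_k(d)=s\,1\{d=0\}$.*

**Proof.** Let $a_y(e)$ be the sum of $1+s\chi_i$ over the interior visits of $e$ to $y$, and put $f_k(y)=kE[a_y(e);H(e)<k]$. Let $0<y<k$.

Before hitting $\{0,k\}$, the excursion visits $y$ on average $2(k-y)/k$ times. On average it arrives there $(k-y+1)/k$ times from below and $(k-y-1)/k$ times from above. From $y$ it reaches $0$ before $k$ with probability $(k-y)/k$. Since $E[X(k-y-X)]=-1$ for a fair sign $X$, the Markov property gives
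$$f_k(y)=\frac2k\big((k-y)^2-s\big)1\{0<y<k\}.$$

Now $d_k(e)$ is the second difference in $k$ of $k1\{H(e)<k\}$. For $k\ge2$, summing Lemma 3.4 against $a_y$ gives $\psi_k(y)=E[d_k(e)a_y(e)]$. Direct computation gives $\psi_1(0)=1$ and $\psi_1(1)=1-s$. Thus, with $f_0=0$,
$$\psi_k(y)=f_{k+1}(y)-2f_k(y)+f_{k-1}(y)+1\{k=1,\ y=0\}.$$
In particular $|\psi_k|\le C/k$. Since $\sum_i|\gamma_k(i)|\le C/k$, the first claim follows.

Fix $y$ and consider
$$Q(u,z)=\frac{(z-y)(y-u)+s}{z-u}1\{u<y<z\}-\tfrac12\,1\{u=z=y\}-(z-y)_+-(y-u)_+.$$
For $u<y$ this equals $-\frac12f_{z-u}(y-u)-(y-u)$. For $u\ge y$ it is linear in $z$, except at $u=z=y$. Using also the symmetry of $Q$, we get
$$-\Delta_2Q(u,u+k)=\tfrac12\psi_k(y-u),\qquad-\Delta_1Q(z-k,z)=\tfrac12\psi_k(z-y).$$
Also $DQ(u,z)=O(1/(z-u))$. Lemma 3.6 now yields
$$\sum_k\kappa_k(y-x)=2DQ(x-1,x+1)=2\Big(\frac{1+s}2-\frac12\Big)1\{x=y\}.\qquad\Box$$

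**Lemma 4.8.** *Outside an event of negligible probability the following holds for all sites $x,y$, both choices of $z\in\{x,y\}$, all powers of two $w\le2m+2$, and all time intervals $\mathcal T\subset[0,m]$. If $\mathcal T$ contains $n$ visits to $z$, then*
$$\sum_{e\in\mathcal E_w,\ e\subset\mathcal T}g_x(e)b_y(e)-n\sum_{w\le k<2w}\kappa_k(y-x)\preceq1+\sqrt{n/w}.$$
*Both sums vanish if $|x-y|\ge2w$.*

**Proof.** Only excursions visiting both $x$ and $y$ contribute. On $\mathcal G$ there are polynomially many nontrivial choices of the parameters. By Lemma 4.3(a), the excursions concerned satisfy $\sum_e\alpha_x(e)\preceq1+n/w$.

First condition on the path. The first sum is a linear combination of the totals of the vectors $\mathbf b_p$ at $y$. Its coefficients are bounded, by (4.4). Their absolute values sum to $\preceq1+n/w$, by (G3). Each $\mathbf b_p$ depends on four variables $B'$, and each such variable affects at most four turns. By the bounded differences inequality, we may replace $b_y(e)$ by $\delta_y(e)$.

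Now work with the infinite walk. The conventions at the two ends of $T$ change the sum by $O(1)$. For $r\ge2$, let $V_r$ be the sum of $g_x(e)\delta_y(e)$ over those $e\in\mathcal E_w$ whose first visit to $z$ has index $r$. These excursions start in $(t_{r-1},t_r]$, where $t_r$ is the time of the $r$-th visit to $z$. During $[t_{r-1},t_r)$ every site is visited once on average. The Markov property, applied one step before the start of $e$, gives
$$EV_r=\sum_{w\le k<2w}\kappa_k(y-x).$$
By Lemma 4.3(a), the sum over $e\subset\mathcal T$ differs by $\preceq1$ from a sum of $n$ consecutive variables $V_r$.

Fix such a range of indices and divide it into blocks of length $3w\Lambda^2$. On $\mathcal G$ each block sum is $\preceq1$. By (G2) it is determined by the $6w\Lambda^2$ excursions from $z$ beginning with the one that precedes the block. Truncate the block sum by keeping only the terms determined by these excursions, and replace it by zero if it exceeds its bound. This changes nothing on $\mathcal G$.

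Truncation changes the mean by a negligible amount. Indeed, by (4.4), the absolute values of the terms of $V_r$ add up to at most a constant times the number of visits to $y$ between $t_{r-1}$ and the first exit from $[z-2w,z+2w]$ after $t_r$. This number has second moment $O(w^2)$.

The truncated even blocks are independent, and so are the odd ones. Hoeffding's inequality and a union bound finish the proof. $\Box$

### 4.6 The dyadic decomposition

Choose $J$ with $m+1\le2^J<2(m+1)$. At each site, partition the slots $1,\dots,2^J$ into dyadic intervals of length $2^k$, and let $P_k$ be the operator of averaging over these intervals. Write $1_{x,I}$ for the indicator of the slots $(x,r)$ with $r\in I$.

**Lemma 4.9.** *Outside an event of negligible probability, $\|P_k\mathcal S1_{x,I}\|\preceq1$ for all $x$, all $k\le J$ and all dyadic $I$ of length $\ell=2^k$.*

**Proof.** We split $\mathcal A$ into the contributions of the $O(\Lambda)$ classes $\mathcal E_w$. In inner products, intervals of slots are understood to be restricted to real slots.

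*The case $w\ge\ell$.* A shadow that meets $I$ contains an endpoint of $I$, so Lemma 4.3(a) applies. Also $|\langle\mathbf g_e,1_{x,I}\rangle|\le C\alpha_x(e)\ell/w$. Consider the vectors
$$P_k\Pi\sum_{e\in\mathcal E_w}\langle\mathbf g_e,1_{x,I}\rangle\mathbf b_e,\qquad P_k\Pi\sum_{e\in\mathcal E_w}\langle\mathbf b_e,1_{x,I}\rangle\mathbf g_e.$$
By (4.5) and (4.10), each occupies at most $4w$ sites, has $\ell^1$-norm $\preceq1$ at each site, and has entries $\preceq1/w$. Their Euclidean norms are therefore $\preceq1$.

*The case $w<\ell$.* Let $\mathcal S'$ be the part of $\mathcal S$ consisting of these classes and the term $-s\Pi$. Fix $y$ and a dyadic interval $I'$ of length $\ell$. The set
$$\mathcal T=\{t\le m:\xi(x,t)\in I,\ \xi(y,t)\in I'\}$$
is a time interval. Let $n\le\ell$ be the number of its visits to $x$.

Suppose $I_x(e)$ contains no endpoint of $I$, and $I_y(e)$ contains no endpoint of $I'$. Then
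$$\langle\mathbf g_e,1_{x,I}\rangle\langle\mathbf b_e,1_{y,I'}\rangle=g_x(e)b_y(e)1\{e\subset\mathcal T\}.$$
The remaining excursions contribute $\preceq1$ to either side, by Lemma 4.3(a). The same holds with $\mathbf g_e$ and $\mathbf b_e$ interchanged.

Apply Lemma 4.8 to both sums, with $z=x$. By Lemma 4.7, the mean terms and $-s\Pi$ together give
$$n\Big(\sum_{j<\ell}\kappa_j(y-x)-s1\{x=y\}\Big)=O(n/\ell)=O(1).$$
Only classes with $2w>|x-y|$ contribute errors. Hence
$$\langle\mathcal S'1_{x,I},1_{y,I'}\rangle\preceq\Big(\frac\ell{1+|x-y|}\Big)^{1/2}1\{|x-y|<\ell\}.\tag{4.11}$$
By Lemma 4.3(b), for each $y$ the left side is nonzero for only $\preceq1$ intervals $I'$. It follows that
$$\|P_k\mathcal S'1_{x,I}\|^2=\frac1\ell\sum_{y,I'}\langle\mathcal S'1_{x,I},1_{y,I'}\rangle^2\preceq\sum_{|d|<\ell}\frac1{1+|d|}\preceq1.\qquad\Box$$

**Proof of Lemma 4.2.** Only the last term of (4.9) remains. Put
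$$\tilde{\mathcal S}=P_J\mathcal SP_J+\sum_{k<J}(P_k-P_{k+1})\mathcal S(P_k+P_{k+1}).$$
The symmetric part of the $k$-th summand is $P_k\mathcal SP_k-P_{k+1}\mathcal SP_{k+1}$. So the symmetric part of $\tilde{\mathcal S}$ is $\mathcal S$. These matrices depend on $T$ and $B'$, but not on $B$. Integration by parts in $B$ gives
$$E_s\langle\nabla^2\Phi,\mathcal S\rangle=E_s\langle\nabla^2\Phi,\tilde{\mathcal S}\rangle=2E_s\langle\nabla\Phi,\tilde{\mathcal S}B\rangle.\tag{4.12}$$

Given $T$ and $B'$, the variable $\langle1_{x,[1,r]},\tilde{\mathcal S}B\rangle$ is centered normal with standard deviation $\|\tilde{\mathcal S}^*1_{x,[1,r]}\|$. The vector $(P_k-P_{k+1})1_{x,[1,r]}$ is a combination of two indicators of dyadic intervals of length $2^k$, with coefficients in $[-1,1]$. Similarly $P_J1_{x,[1,r]}$ is a bounded multiple of one indicator. By Lemma 4.9 the standard deviation is $\preceq1$.

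A union bound shows that $\|\tilde{\mathcal S}B\|_*\preceq1$ outside an event of negligible probability. Now (4.2) bounds (4.12), and Lemmas 4.4 and 4.6 bound the other terms of (4.9). This proves Lemma 4.2, and with it Proposition 1.1. $\Box$

## 5. Proof of Theorem 1.1

For a Brownian motion $W$, let $\sigma_0=0$ and $\sigma_{i+1}=\inf\{t>\sigma_i:|W(t)-W(\sigma_i)|=1\}$. The embedded walk is $S_i=W(\sigma_i)$.

### 5.1 Proof of Proposition 1.2

During $[\sigma_i,\sigma_{i+1}]$, the only integer at which local time increases is $S_i$. The increases are independent exponential variables with mean one. By symmetry they are independent of the embedded walk. Arrange them by slots and apply Lemma 3.1. $\Box$

These increases, like the durations $\sigma_{i+1}-\sigma_i$, are i.i.d. with mean one. Apply the law of the iterated logarithm to both, starting from the first visit to $\frac12$. This gives
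$$\sum_k\eta(k+\tfrac12,t)=t+O\big((t\log\log t)^{1/2}\big)\quad a.s.\tag{5.1}$$

### 5.2 Proof of Proposition 1.3

The successive distinct half-integers visited by $W$ form a simple random walk. Let $c_i$ be the number of its steps completed during $(\sigma_i,\sigma_{i+1}]$, and put $l_n=c_0+\dots+c_n$. All $c_i$ steps cross the edge with midpoint $S_i$.

Let $i\ge1$. With probability $1/2$, the first half-integer reached after $\sigma_i$ completes a step. From either end of the edge, the other end is reached before $\sigma_{i+1}$ with probability $1/3$. So the $c_i$ are i.i.d., with
$$P(c_i=0)=\tfrac13,\qquad P(c_i=j)=4\cdot3^{-j-1}\quad(j\ge1).$$
Their mean is one, which gives the statements about $l_n$. Also, $c_i$ is odd exactly when $\chi_i=1$. Given $(S_i)$, the $c_i$ are therefore independent, with laws depending only on $\chi_i$. Their conditional means and variances are
$$1+\tfrac14\chi_i\qquad\text{and}\qquad v_i=\tfrac{15}{16}-\tfrac38\chi_i.$$
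Apply Lemma 3.1 separately for the two values of $\chi_i$. Up to $O(\log n)$ in the partial sums at each site, this replaces $c_i-1-\chi_i/4$ by conditionally independent $N(0,v_i)$ variables $G_i$.

It remains to make the variances constant. Fix a site and number its visits $r=1,2,\dots$. For a dyadic subinterval $I$ of one of the intervals $[2^j,2^{j+1})$, let $G_I$ and $v_I$ be the sums of the variables and of their variances. If $I$ has halves $I_1,I_2$, write
$$G_{I_1}=\frac{v_{I_1}}{v_I}G_I+\Big(\frac{v_{I_1}v_{I_2}}{v_I}\Big)^{1/2}U_I.$$
Given the walk, the variables $U_I$ and the standardized sums over the intervals $[2^j,2^{j+1})$ are independent standard normal. Use them to construct variables $G'_i$ by the same formulas, with every $v_i$ replaced by $15/16$. The $G'_i$ are i.i.d. $N(0,15/16)$ and independent of the walk.

The signs $\chi_i$ at successive visits to a site are independent and fair. So almost surely, uniformly over the sites $|x|\le n$ and the intervals $I\subset[1,2n]$,
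$$|v_I-\tfrac{15}{16}|I||+|G_I|=O(|I|^{1/2}\log n),\qquad U_I=O(\log n).$$
Consequently $G_I-G'_I=O(\log^2n)$ for the top intervals, and
$$G_{I_j}-G'_{I_j}=\tfrac12(G_I-G'_I)+O(\log^2n),\qquad j=1,2.$$
All dyadic sums thus differ by $O(\log^2n)$, and all partial sums by $O(\log^3n)$. Since $15/16=1-(1/4)^2$, the proposition follows. $\Box$

### 5.3 Conclusion

Glue the three couplings, taking $A\ge3$. Let $i(n)$ be the smallest $i$ with $l_i\ge n$, and put $\hat\theta_n=\sigma_{\tau(i(n))+1}$, where $\sigma$ belongs to the Brownian motion of Proposition 1.2. Then
$$\sup_x|\hat\zeta(x,n)-\eta(x,\hat\theta_n)|=O(\log^An).$$
Restart the half-integer walk and this Brownian motion at their first visits to $\frac12$, at times $n_0$ and $t_0$, and translate both by $-\frac12$. This changes each field by an almost surely bounded amount. With $\theta_n=(\hat\theta_{n+n_0}-t_0)_+$ we obtain (1.2), and (1.1) gives (1.3).

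Finally, sum (1.2) over $k$. By the law of the iterated logarithm, only $O(((n+\theta_n)\log\log(n+\theta_n))^{1/2})$ terms are nonzero. Since $\sum_k\zeta(k,n)=n$, relation (5.1) gives (1.4). $\Box$

## 6. Proof of Theorems 1.2 and 1.3

### 6.1 Proof of Theorem 1.2

Run the walk from zero until it hits $\pm h$. Let $V$ be the vector whose coordinates are the crossing numbers $V_x$ of the edges with midpoints $x\in(-h,h)$, together with $V_*$, the duration divided by $h$. Define $V'$ in the same way for Brownian motion, using the local times at these midpoints.

*Moments.* Both processes have Green function $G(x,y)=h-|x-y|-xy/h$, so $EV=EV'$. Condition now on the exit side, and let $\phi(x)=1\pm x/h$ accordingly. Then
$$EV'_x=G(0,x)\phi(x),\qquad EV'_xV'_y=G(0,x)G(x,y)\phi(y)+G(0,y)G(y,x)\phi(x).$$
For the walk, the products of these two types are replaced by the averages over $a,b=\pm\frac12$ of
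$$G(0,x-a)\phi(x+a)\qquad\text{and}\qquad G(0,x-a)G(x+a,y-b)\phi(y+b),$$
and $1\{x=y\}EV_x$ is added to the second moment. On the diagonal, the term $-|a+b|$ in $G$ cancels this addition exactly. The terms of first order in $a,b$ average to zero.

Thus the conditional means differ by $O(1/h)$, with opposite signs for the two exit sides, and the conditional covariances differ by $O(1)$. The same bounds hold for the coordinate $*$, by summing over edges and using the midpoint rule. (For the second moments, that rule has error $O(h)$ on a diagonal cell and $O(1)$ on any other.) All covariances are $O(h^2)$, and the variances of $V_*,V'_*$ are of exact order $h^2$.

*Gaussian comparison.* Take centered Gaussian vectors with these two covariance matrices, and give them the same standardized $*$ coordinate. The regression coefficients on that variable differ by $O(1/h)$. The difference $\Sigma$ of the residual covariance matrices has entries $O(1)$. Its positive and negative parts therefore satisfy
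$$(\Sigma_\pm)_{xx}\le((\Sigma^2)_{xx})^{1/2}=O(h^{1/2}).$$
Adding independent Gaussian vectors with covariances $\Sigma_-$ and $\Sigma_+$ makes the two residuals equal in law. So the two vectors can be coupled with a Gaussian difference of variance $O(h^{1/2})$ in each edge coordinate and $O(h^{-2})$ in the coordinate $*$.

*Construction.* Let the two processes follow the same walk on $h\mathbb Z$ for $R=\lceil N/h^2\rceil$ steps. For each grid point and exit side, couple the successive conditioned pieces of the two processes by the Gaussian comparison and two applications of Lemma 3.2. Do this independently for different points and sides, and independently of the common walk. To apply the lemma, first add independent $N(0,h^{-2})$ noise to every coordinate. The standardized vectors then have exponential moments on a scale $h^C$.

The partial sums of $V-V'$ now consist of the mean differences, the Gaussian terms just described (including the added noise), and a centered remainder with exponential moments on the scale $h^C\Lambda$. Outside an event of negligible probability, the common walk visits $\preceq R^{1/2}$ points, each $\preceq R^{1/2}$ times. The exit sides at each point are independent fair signs. Hence, after every common step, the two fields differ by
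$$\preceq R^{1/4}h^{1/4}+h^C\preceq N^{1/4}h^{-1/4}+h^C.$$
Given the common walk, the remainders at different grid points are independent. By Bernstein's inequality, the two elapsed times differ by
$$\preceq R^{1/2}+R^{1/4}h^C\preceq N^{1/2}h^{-1}+N^{1/4}h^C.$$
Each piece lasts $\preceq h^2$, and the total duration is $(1+o(1))N$.

Take $h=\lceil N^\varepsilon\rceil$ with $\varepsilon$ small, and concatenate independent constructions with $N=2^j$. For some $\delta'>0$ we obtain walk times $n_i$ and Brownian times $t_i$ at which the fields differ by $O(n_i^{1/4-\delta'})$, and such that
$$|t_i-n_i|+(n_{i+1}-n_i)=O(n_i^{1/2-\delta'}).$$
On time intervals of this length both local times increase by $O(n_i^{1/4-\delta'/2}\log n_i)$, uniformly in space, by their Gaussian tail bounds. Together with (1.1), this proves the theorem. $\Box$

### 6.2 Proof of Theorem 1.3

Put $b_n=(2n\log\log n)^{1/2}$ and $a_n=(b_n\log n)^{1/2}$. For both processes, the maximal displacement, the maximal local time and the local time at zero have upper limit one after division by $b_n$; see Kesten [9].

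**Proof of (1.5).** The numbers of visits to $k+1$ in successive excursions from $k$ are i.i.d., with mean one, variance two and exponential tails. By the exponential maximal inequality, the probability that one of their first $R$ centered partial sums exceeds $(1+\varepsilon)(4R\log R)^{1/2}$ in absolute value is $O(R^{-1-\varepsilon})$. Sum over $|k|\le R$, apply Borel–Cantelli along a geometric sequence, and take $R$ slightly larger than $b_n$. The visits to $k+1$ before the first visit to $k$ contribute $O(\log n)$. We get
$$\limsup_na_n^{-1}\sup_k|\xi(k+1,n)-\xi(k,n)|\le\sqrt2\quad a.s.\tag{6.1}$$

Let $\alpha(r)$ be the inverse of $\eta(0,\cdot)$, and put $Y(x)=\eta(x,\alpha(r))$. By the Ray–Knight theorem, $Y(0)=r$ and, until $Y$ vanishes,
$$d\sqrt Y=dB-\frac{dx}{2\sqrt Y}$$
for a Brownian motion $B$. Except with a probability summable over integers $r$, we have $|B|\le r^{1/2-\varepsilon/4}$ on $[0,r^{1-\varepsilon}]$, and some increment $B(k+1)-B(k)$ in this interval exceeds $(1-\varepsilon)(2\log r)^{1/2}$. Then $Y=(1+o(1))r$ on the interval, and
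$$\max_k\big(Y(k+1)-Y(k)\big)\ge2(1-2\varepsilon)(2r\log r)^{1/2}.$$
Infinitely many integers $r$ satisfy $r\ge(1-\varepsilon)b_{\alpha(r)}$. Rounding $\alpha(r)$ to an integer changes the local times by $O(\log\alpha(r))$. Hence
$$\limsup_na_n^{-1}\sup_k|\eta(k+1,n)-\eta(k,n)|\ge2\quad a.s.\tag{6.2}$$
Statements (6.1) and (6.2) concern the marginals only. In any coupling they give $\limsup a_n^{-1}\sup_k|\xi(k,n)-\eta(k,n)|\ge1-2^{-1/2}$, which is (1.5).

**Proof of (1.6).** Put $\varepsilon=1/200$, and consider the event that the error is at most $\varepsilon\log n$ for all large $n$. On this event the argument of Section 5.3 gives $\theta_n\le2n$ eventually.

The $\chi_i$ are independent fair signs and $1.4<1/\log2$. So, for all large $n$, the walk crosses one edge at least $1.4\log n$ times in succession between the times $n/2$ and $n$. Let $x$ be the midpoint of that edge. During the corresponding Brownian time interval, $\eta(x,\cdot)$ increases by at least $1.39\log n$, while $\eta(x-1,\cdot)+\eta(x+1,\cdot)$ increases by at most $4\varepsilon\log n$.

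As a function of the local time at $x$, this last sum has the increments of a compound Poisson process with rate one and exponential jumps of mean two. Its probability of increasing by at most $4\varepsilon\log n$ over a given interval of length $1.3\log n$ is at most
$$\exp\big(24\varepsilon\log n-1.3\cdot\tfrac{12}{13}\log n\big)=n^{-1.08}.$$
It is enough to consider $|x|\le n^{0.51}$ and intervals starting at positive integers below $n^{0.51}$. Borel–Cantelli along $n=2^j$ shows that the event under consideration has probability zero. $\Box$
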